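# The structure of free multiplicative Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellis introduced multiplicative Lie algebras to study the consequences of five classical commutator identities. His conjecture, recently proved by Kochloukova, describes the consequences that are homogeneous in the bracket. We determine all the consequences. An identity follows from the five if and only if it holds in Lie rings, in groups with the commutator or the trivial bracket, and in metabelian groups with the brackets $[x,y]^t$, $t\in\mathbb Z$. Hence free multiplicative Lie algebras are residually finite and have solvable word problem. We also compute the free multiplicative Lie algebra on an arbitrary group $P$. For finitely generated $P$, the conclusion of Ellis's conjecture holds if and only if $H_2(P,\mathbb Z)=0$ and $P_{ab}$ is torsion-free or cyclic.

## 1. Introduction

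Write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. Following Ellis [E1], a *multiplicative Lie algebra* (MLA) is a group with a binary operation $\{\,,\}$ satisfying

- (M1) $\{x,x\}=1$,
- (M2) $\{x,yz\}=\{x,y\}\,{}^y\{x,z\}$,
- (M3) $\{xy,z\}={}^x\{y,z\}\,\{x,z\}$,
- (M4) $\{\{x,y\},{}^yz\}\,\{\{y,z\},{}^zx\}\,\{\{z,x\},{}^xy\}=1$,
- (M5) ${}^z\{x,y\}=\{{}^zx,{}^zy\}$.

Every Lie ring is an MLA, with addition as the group law. For a group $G$, let $G^{(t)}$ denote $G$ with the bracket $\{x,y\}=[x,y]^t$. This is an MLA for $t=0,1$. If $G$ is metabelian, it is an MLA for every $t\in\mathbb Z$. Indeed, $u\mapsto u^t$ is then an endomorphism of $G'$ commuting with conjugation, and the left side of (M4) is the $t^2$-th power of the Hall–Witt word.

Let $\mathcal L(P)$ be the free MLA on a group $P$, so that $\mathcal L$ is left adjoint to the forgetful functor to groups. Let $\Gamma_n(P)\le\mathcal L(P)$ be generated by the elements $\{\dots\{\{x_1,x_2\},x_3\},\dots,x_n\}$ with $x_i\in P$. The retraction $\theta:\mathcal L(P)\to P^{(1)}$ restricts to surjections
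$$\theta_n:\Gamma_n(P)\to\gamma_n(P)$$
onto the terms of the lower central series.

Throughout, $F$ is the free group on a set $X$, and $\gamma_n=\gamma_n(F)$. By the Magnus–Witt theorem [MKS], $\mathfrak f=\bigoplus_n\mathfrak f_n$, with $\mathfrak f_n=\gamma_n/\gamma_{n+1}$, is the free Lie ring on $X$. The algebra $\mathcal L(F)$ is the free MLA on $X$. Thus an identity $w=1$, written with products, inverses and brackets, follows from the group axioms and (M1)–(M5) exactly when $w$ is trivial in $\mathcal L(F)$.

### Previous results

Ellis conjectured that all $\theta_n$ are isomorphisms when $P$ is free.

- Ellis [E1], building on Miller [M], proved that $\theta_2$ is an isomorphism if $H_2(P)=0$. He proved the same for $\theta_3$ if, in addition, $P_{ab}$ is torsion-free. (All homology is integral.)
- Donadze and Ladra [DL] proved the conjecture for $n=4$.
- Kochloukova [K] proved the conjecture for all $n$ in 2026. She also proved its conclusion for finitely generated parafree groups with $H_2(P)=H_3(P)=0$. Her proof uses pro-$p$ homology and the Igusa–Orr computation of $H_3(F/\gamma_n)$.

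These results treat one weight at a time. The subgroups $\Gamma_n(F)$ intersect nontrivially, so knowing each of them does not determine $\mathcal L(F)$. Kakkar, Lal, Shukla and Srivastava [KLSS] single out the group $\mathcal L(P)$ and the functors $\ker\theta_n$ as objects to be understood. To my knowledge, $\mathcal L(P)$ had been described only in special cases, such as perfect or abelian $P$, and not for a free group of rank two.

### New results

**Theorem A.** *For every infinite set $\Omega\subseteq\mathbb Z$, the natural morphism*
$$\mathcal L(F)\longrightarrow F^{(0)}\times F^{(1)}\times\mathfrak f\times\prod_{t\in\Omega}(F/F'')^{(t)}$$
*is injective. If $|X|\ge2$, none of the first three factors can be omitted, and no finite $\Omega$ suffices.*

**Corollary.**

1. *It is decidable whether an identity follows from (M1)–(M5). If the brackets in $w$ are nested to depth at most $d$, it suffices to evaluate $w$ in $F^{(0)}$, $F^{(1)}$, $\mathfrak f$, and $(F/F'')^{(t)}$ for $2\le t\le d$.*
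2. *For every prime $p$, morphisms to MLAs of finite $p$-power order separate the elements of $\mathcal L(F)$.*
3. *The identities that hold both for the commutator in all groups and for the bracket in all Lie rings are exactly the consequences of (M1)–(M5) and the sixth identity*
$$[\{x,y\},z]=[[x,y],z].$$
*This identity does not follow from the other five.*

Now let $P=F/R$ be any group. Put
$$R_1=R,\qquad R_{n+1}=[R_n,F],\qquad E_m=F''\cap\gamma_m,$$
$$A_2=\gamma_2/R_2,\qquad A_n=\gamma_n/R_nE_{n+1}\quad(n\ge3).$$
The three subgroups lemma gives $[R_i,\gamma_j]\subseteq R_{i+j}$, which we use without further comment. The group $P$ acts on each $A_n$ by conjugation, and $A_n$ is abelian for $n\geq3$.

**Theorem B.** *For every group $P=F/R$,*
$$\mathcal L(P)\cong\Big(A_2\times\bigoplus_{n\ge3}A_n\Big)\rtimes P .$$
*Let $j_1:F\to P$ be the projection, and for $n\ge 2$ let $j_n:\gamma_n\to A_2\times\dots\times A_n$ be the diagonal map. Then $\Gamma_n(P)=j_n(\gamma_n)$, and the bracket is determined by (M2), (M3) and*
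$$\{j_m(a),j_n(b)\}=j_{m+n}([a,b]).$$
*For every $n\ge2$,*
$$\Gamma_n(P)\cong\frac{\gamma_n}{R_n\,(R_2\cap E_{n+1})},\qquad \ker\theta_n\cong\frac{R\cap\gamma_n}{R_n\,(R_2\cap E_{n+1})}.$$

For $n=2$ the last formula is Hopf's formula for $H_2(P)$, so Theorem B extends Miller's theorem to all weights. It shows that $\ker\theta_n$ is a quotient of the Baer invariant $(R\cap\gamma_n)/R_n$. The quotient map need not be injective (Remark 7.1).

**Theorem C.** *Let $P$ be finitely generated. Then $\theta_n$ is an isomorphism for all $n$ if and only if $H_2(P)=0$ and $P_{ab}$ is torsion-free or cyclic. For an arbitrary group $P$, it is sufficient that $H_2(P)=0$ and $P_{ab}$ be torsion-free.*

This removes finite generation, residual nilpotence and the vanishing of $H_3$ from Kochloukova's theorem. It applies, for example, to every knot group.

The proofs start from a presentation of $\gamma_n$ that uses only symbols of weight $n$ (Theorem 3.1). This also gives a short new proof of Ellis's conjecture, so the paper does not depend on [K].

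## 2. Two lemmas

The first lemma is a standard form of the Artin–Rees property.

**Lemma 2.1.** *Let $Q$ be a finitely generated nilpotent group, $I$ the augmentation ideal of $\mathbb ZQ$, and $M$ a finitely generated $\mathbb ZQ$-module. If $v\in\bigcap_kI^kM$ is fixed by $Q$, then $v=0$.*

*Proof.* The module $M$ is noetherian [Ha]. Suppose $v\ne0$. After factoring out a submodule maximal among those avoiding $v$, we may assume that every nonzero submodule contains $v$. We show that a noetherian module with such a nonzero fixed element is killed by a power of $I$. This gives a contradiction.

Induct on the length of a central series of $Q$ with cyclic factors, the case $Q=1$ being clear. Let $z$ generate the lowest term, and let $\varphi=z-1$, an endomorphism of $M$. For large $k$ we have $\ker\varphi^k\cap\operatorname{im}\varphi^k=0$. Since $v\in\ker\varphi$, this forces $\operatorname{im}\varphi^k=0$. By induction applied to $Q/\langle z\rangle$, some $I^l$ kills $\ker\varphi$. Each quotient $\ker\varphi^{j+1}/\ker\varphi^j$ embeds in $\ker\varphi$, so $I^{kl}M=0$. ∎

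Intersections of the following kind were studied by Hurley [Hu]. We include a proof of the case we need.

**Lemma 2.2.** *For $m\ge4$, the group $E_m$ is the product of the subgroups $[\gamma_i,\gamma_j]$ with $i,j\ge2$ and $i+j=m$.*

*Proof.* We may assume that $X$ is finite. Call the product $B_m$. Then $B_m\subseteq E_m$, $B_4=F''$ and $B_{m+1}\subseteq B_m$. The three subgroups lemma gives $[B_m,F]\subseteq B_{m+1}$.

The graded Lie ring of $F/F''$ is $\mathfrak f/\mathfrak f''$ (Chen and Magnus; see [N, §3.6]). The degree $k$ part of $\mathfrak f''$ is the image of $B_k$. Hence $E_k\subseteq B_k\gamma_{k+1}$, and so $E_k=B_kE_{k+1}$. Iterating gives $E_m\subseteq B_m\gamma_k$ for every $k$.

Now $M=\gamma_m/B_m$ is a finitely generated $\mathbb ZF_{ab}$-module, and $I^kM$ is the image of $\gamma_{m+k}$. So $K=E_m/B_m$ lies in $\bigcap_kI^kM$. Also $I^{m-4}K=0$, because $E_m\subseteq B_4$. If $K$ were nonzero, it would therefore contain a nonzero fixed element, contrary to Lemma 2.1. ∎

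## 3. A presentation of $\gamma_n$

Fix $n\ge3$. All indices $i,j,k$ below are positive. Take one symbol $\langle a,b\rangle$ for each pair
$$(a,b)\in\bigcup_{i+j=n}\gamma_i\times\gamma_j ,$$
and put ${}^g\langle a,b\rangle=\langle{}^ga,{}^gb\rangle$ for $g\in F$. Let $T$ be the group generated by these symbols subject to the following relations.

- (T1) $\langle a,a\rangle=1$ and $\langle b,a\rangle=\langle a,b\rangle^{-1}$, whenever the symbols are defined.
- (T2) $\langle a,bb'\rangle=\langle a,b\rangle\,{}^b\langle a,b'\rangle$, for $a\in\gamma_i$, $b,b'\in\gamma_j$, $i+j=n$.
- (T3) $\langle aa',b\rangle={}^a\langle a',b\rangle\,\langle a,b\rangle$, for $a,a'\in\gamma_i$, $b\in\gamma_j$, $i+j=n$.
- (T4) $\langle[a,b],{}^bc\rangle\langle[b,c],{}^ca\rangle\langle[c,a],{}^ab\rangle=1$, for $(a,b,c)\in\gamma_i\times\gamma_j\times\gamma_k$, $i+j+k=n$.

Since the series $\gamma_i$ is decreasing, these relations also hold when the indices sum to more than $n$. The group $F$ acts on $T$, and $\partial\langle a,b\rangle=[a,b]$ defines an equivariant surjection $\partial:T\to\gamma_n$.

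**Theorem 3.1.** *The map $\partial:T\to\gamma_n$ is an isomorphism.*

We place the kernel in every term of a central filtration and then apply Lemma 2.1. The analogous filtration of $\Gamma_n(F)$ appears in [E1, Remark 2] and is used in [K].

*Proof.* An element of $K=\ker\partial$ involves finitely many symbols, so it comes from the corresponding kernel for a finite subset of $X$. We may therefore assume that $X$ is finite.

For $m\ge n$, let $T_m$ be generated by the $\langle a,b\rangle$ with $a\in\gamma_i$, $b\in\gamma_j$ and $i+j=m$. These subgroups are $F$-stable and decreasing, $T_n=T$, and $\partial T_m=\gamma_m$.

*Step 1: $T_m$ is generated by the $\langle a,x\rangle$ with $a\in\gamma_{m-1}$ and $x\in F$.*

These symbols generate an $F$-stable subgroup $U$. We show by induction on $j$ that $\langle a,b\rangle\in U$ whenever $a\in\gamma_i$, $b\in\gamma_j$ and $i+j=m$. Let $j\geq2$. By (T2) we may assume that $b=[c,x]$, with $c\in\gamma_{j-1}$ and $x\in F$. Write $a={}^xa'$. By (T1) and (T4),
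$$\langle a,b\rangle=\langle[x,a'],{}^{a'}c\rangle\,\langle[a',c],{}^cx\rangle .$$
The first factor lies in $U$ by induction, and the second by definition.

*Step 2: the action of $F$.*

By Step 1, (T2) and (T3), the group $T$ is a quotient of the nonabelian tensor product $\gamma_{n-1}\otimes F$. It therefore inherits the following identities from [BL, Proposition 2.3]:
$$ss's^{-1}={}^{\partial s}s',\qquad \langle\partial s,x\rangle=s\;{}^xs^{-1}\qquad(s,s'\in T,\ x\in F).$$
Thus $K$ is central and is fixed pointwise by $F$, and each $T_m$ is normal. By Step 1, $T_{m+1}$ is generated by the elements $s\,{}^xs^{-1}$ with $s\in T_m$ and $x\in F$. In particular, $T_m/T_{m+1}$ is abelian with trivial $F$-action.

*Step 3: $K\subseteq T_m$ for all $m$.*

Put $V=T_m/T_{m+1}$. By (T2) and (T3), the symbols induce bilinear maps $\mathfrak f_i\times\mathfrak f_j\to V$ for $i+j=m$. Extend them by zero in the other degrees to a bilinear map $\omega:\mathfrak f\times\mathfrak f\to V$. By (T1), $\omega$ is alternating. By (T4),
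$$\omega([u,v],w)+\omega([v,w],u)+\omega([w,u],v)=0 .$$
So $\mathfrak f\oplus V$ is a Lie ring under $[(u,\alpha),(v,\beta)]=([u,v],\omega(u,v))$.

Since $\mathfrak f$ is free, the projection to $\mathfrak f$ has a Lie ring section $u\mapsto(u,\sigma u)$. Then $\sigma[u,v]=\omega(u,v)$. Hence $\sigma$ is a left inverse of the map $V\to\mathfrak f_m$ induced by $\partial$. This gives $K\cap T_m\subseteq T_{m+1}$, and Step 3 follows.

*Step 4: $K=1$.*

The group $\gamma_n$ is free and $K$ is central, so $T\cong K\times\gamma_n$ as a group. Thus $K$ embeds in $M=T_{ab}$. By Step 2, $M$ is a module over $\mathbb Z[F/\gamma_n]$, and $I^kM$ is the image of $T_{n+k}$.

Choose a finite set $Y$ that normally generates $\gamma_{n-1}$ in $F$. Consider the smallest $F$-stable subgroup of $T$ containing all $\langle y,x\rangle$ with $y\in Y$ and $x\in X$. By (T2) it contains every $\langle y,g\rangle$ with $g\in F$, and hence every $\langle{}^hy,g\rangle$. By (T3) and Step 1 it is all of $T$. So $M$ is finitely generated.

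The image of $K$ in $M$ is fixed and lies in $\bigcap_kI^kM$. Lemma 2.1 gives $K=1$. ∎

## 4. The subgroups $\Gamma_n$

We use three identities that hold in every MLA [E1]:

- (M6) $\{y,x\}=\{x,y\}^{-1}$,
- (M7) ${}^{\{x,y\}}\{u,v\}={}^{[x,y]}\{u,v\}$,
- (M8) $\{[x,y],z\}=[\{x,y\},z]$.

Let $N\le\mathcal L(P)$ be the subgroup generated by all brackets, and let $D=\ker\theta$. The next lemma is essentially in [E1].

**Lemma 4.1.** *Let $P$ be any group, and write $\Gamma_n=\Gamma_n(P)$.*

(a) *$D$ is generated by the elements $\{x,y\}^{-1}[x,y]$ with $x,y\in\mathcal L(P)$, and it centralizes $N$. Thus ${}^gu={}^{\theta g}u$ for $g\in\mathcal L(P)$ and $u\in N$.*

(b) *For all $x,y,z\in\mathcal L(P)$,*
$$\{\{x,y\},{}^{\theta y}z\}\,\{\{y,z\},{}^{\theta z}x\}\,\{\{z,x\},{}^{\theta x}y\}=1.$$

(c) *$\Gamma_n$ is normal for $n\ge2$, and $\{\Gamma_i,\Gamma_j\}\subseteq\Gamma_{i+j}$. The $\Gamma_n$ with $n\ge2$ generate $N$, and $\mathcal L(P)=N\rtimes P$.*

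*Proof.* (a) The stated elements generate a subgroup $D_0\subseteq D$. It is normal by (M5) and centralizes $N$ by (M7). The subgroup $D_0P$ is closed under the bracket, so it equals $\mathcal L(P)$. Since $\theta$ is the identity on $P$, we get $D_0=D$.

(b) For $u\in N$ and $d\in D$, part (a) gives $\{u,{}^dv\}=\{{}^du,{}^dv\}={}^d\{u,v\}=\{u,v\}$. Hence $\{u,{}^gv\}=\{u,{}^{\theta g}v\}$ for all $g$ and $v$. Apply this to (M4).

(c) Each $\Gamma_n$ is normalized by $P$, so for $n\ge2$ it is normal by (a). Then (M3) gives $\{\Gamma_i,P\}\subseteq\Gamma_{i+1}$. Now induct on $j$. For $x\in\Gamma_{j-1}$, $y\in P$ and $z\in\Gamma_i$, the last two factors in (b) lie in $\Gamma_{i+j}$, so the first does too. By (M3) and (M6), $\{\Gamma_i,\Gamma_j\}\subseteq\Gamma_{i+j}$.

Let $N_0$ be generated by the $\Gamma_n$ with $n\ge2$. By (M2) and (M3), brackets of elements of $N_0P$ lie in $N_0$. Hence $N_0P=\mathcal L(P)$ and $N_0=N$. Finally, the retraction $\mathcal L(P)\to P^{(0)}$ kills $N$, so $N\cap P=1$. ∎

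The first assertion of the next proposition is Ellis's conjecture, first proved in [K].

**Proposition 4.2.** *Each $\theta_n:\Gamma_n(F)\to\gamma_n$ is an isomorphism. The inverses $\iota_n$ are $F$-equivariant and satisfy*
$$\{\iota_ia,\iota_jb\}=\iota_{i+j}[a,b]\qquad(a\in\gamma_i,\ b\in\gamma_j),\tag{1}$$
$$\{\iota_ia,z\}=[\iota_{i+1}a,z]\qquad(a\in\gamma_{i+1},\ z\in\mathcal L(F)).\tag{2}$$

*Proof.* We first check the formulas whenever the inverses occurring in them exist. Equivariance is clear, and (1) follows from Lemma 4.1(c) by applying $\theta$.

By Lemma 4.1(a), each side of (2), as a function $\phi$ of $a$, satisfies $\phi(aa')={}^a\phi(a')\,\phi(a)$. So it suffices to take $a=[c,x]$ with $c\in\gamma_i$ and $x\in F$. Then $\iota_ia=[\iota_ic,x]$ by equivariance, and $\iota_{i+1}a=\{\iota_ic,x\}$ by (1). Thus (2) is an instance of (M8).

The map $\theta_1$ is the identity, and $\theta_2$ is an isomorphism by Miller's theorem [M, E1]. Let $n\ge3$ and assume that $\iota_i$ exists for $i<n$. For $a\in\gamma_i$, $b\in\gamma_j$ and $i+j=n$, put
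$$\beta\langle a,b\rangle=\{\iota_ia,\iota_jb\}\in\Gamma_n(F).$$
This does not depend on $(i,j)$. The admissible values of $i$ form an interval, and if $(i,j)$ and $(i+1,j-1)$ are both admissible, then (2) and (M6) give
$$\{\iota_ia,\iota_jb\}=[\iota_{i+1}a,\iota_jb]=\{\iota_{i+1}a,\iota_{j-1}b\}.$$

We check that $\beta$ respects the relations of $T$. If $n=2k$, then $\beta\langle a,a\rangle=\{\iota_ka,\iota_ka\}=1$. If $n=2k+1$, then
$$\beta\langle a,a\rangle=\{\iota_ka,\iota_{k+1}a\}=[\iota_{k+1}a,\iota_{k+1}a]=1.$$
The rest of (T1) is (M6). Relations (T2) and (T3) follow from (M2), (M3), (M5) and Lemma 4.1(a). Relation (T4) follows from Lemma 4.1(b) and from (1) in weights below $n$.

So $\beta:T\to\Gamma_n(F)$ is a surjective homomorphism with $\theta_n\beta=\partial$. By Theorem 3.1, $\theta_n$ is injective. ∎

## 5. Proof of Theorem A and the Corollary

In this section $P=F$. We determine the relations between different weights.

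Let $C=N\cap D$. This is the kernel of $\mathcal L(F)\to F^{(0)}\times F^{(1)}$, and it is central in $N$ by Lemma 4.1(a). Since $\theta(N)=\gamma_2$ and $\theta_2$ is an isomorphism,
$$\mathcal L(F)=(\iota_2(\gamma_2)\times C)\rtimes F.\tag{3}$$

For $n\ge2$ and $a\in\gamma_n$, put
$$\delta_n(a)=\iota_{n-1}(a)^{-1}\iota_n(a)\in D.$$
For $n\ge3$ this element lies in $C$. As $C$ is central in $N$, the map $\delta_n:\gamma_n\to C$ is then an equivariant homomorphism. By definition,
$$\iota_n(a)=\iota_2(a)\,\delta_3(a)\cdots\delta_n(a).\tag{4}$$

Let $\lambda:\mathcal L(F)\to\mathfrak f$ and $\mu_t:\mathcal L(F)\to(F/F'')^{(t)}$ be the natural morphisms. Write $F'/F''$ additively, and let $\bar a$ be the class of $a\in F'$. Evaluating on left-normed commutators, which generate $\gamma_n$, gives
$$\lambda(\iota_na)=a\gamma_{n+1}\in\mathfrak f_n\quad(n\ge1),\qquad \mu_t(\iota_na)=t^{n-1}\bar a\quad(n\ge2).$$
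An element of $\gamma_n$ has class zero in $\mathfrak f_{n-1}$. Therefore
$$\lambda(\delta_na)=a\gamma_{n+1}\in\mathfrak f_n\quad(n\ge2),\qquad \mu_t(\delta_na)=(t-1)t^{n-2}\,\bar a\quad(n\ge3).\tag{5}$$

**Proposition 5.1.** *The maps $\delta_n$ induce an equivariant isomorphism*
$$\bigoplus_{n\ge3}\gamma_n/E_{n+1}\longrightarrow C.$$
*An element of $C$ killed by $\lambda$ and by infinitely many $\mu_t$ is trivial.*

*Proof.* Let $a\in\gamma_i$ and $b\in\gamma_j$, with $i,j\ge2$ and $i+j=n+1$. By (1) and (2),
$$\iota_n[a,b]=\{\iota_{i-1}a,\iota_jb\}=[\iota_ia,\iota_jb],$$
$$\iota_{n-1}[a,b]=\{\iota_{i-1}a,\iota_{j-1}b\}=[\iota_ia,\iota_{j-1}b].$$
The right sides are equal by Lemma 4.1(a), since $\iota_ia\in N$ and $\theta\iota_jb=\theta\iota_{j-1}b$. So $\delta_n[a,b]=1$. By Lemma 2.2, $\delta_n$ kills $E_{n+1}$, and the map is well defined. It is onto by (3), (4) and Lemma 4.1(c).

Suppose that a finite product $\prod_{n\ge3}\delta_n(a_n)$ is killed by $\lambda$ and by infinitely many $\mu_t$. By (5), $a_n\in\gamma_{n+1}$ for all $n$. Also $\sum_nt^{n-2}\bar a_n=0$ for infinitely many $t$, since $F'/F''$ is free abelian. Hence every $\bar a_n$ is zero. Thus $a_n\in\gamma_{n+1}\cap F''=E_{n+1}$ for all $n$. This proves both injectivity and the last assertion. ∎

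**Proof of Theorem A.** An element killed by the first two factors lies in $C$, so injectivity follows from Proposition 5.1.

Now let $x,y\in X$ be distinct. For $1\ne a\in F''$, the element $\iota_2(a)$ is detected only by $F^{(1)}$, and $\delta_2(a)$ only by $F^{(0)}$. The commutator $b=[[x,y],[[x,y],y]]$ lies in $E_5$ but not in $\gamma_6$, so $\delta_5(b)$ is detected only by $\mathfrak f$.

If $\Omega$ is finite, choose a nonzero integer polynomial $\sum_{n=3}^kc_nt^{n-3}$ vanishing on $\Omega$, and choose $a\in\gamma_{k+1}\setminus F''$. By (5), the element $\prod_n\delta_n(a)^{c_n}$ is nontrivial but is killed by every factor. ∎

**Proof of the Corollary.** (1) We claim that $\mu_t(w)=q(t)\,g$, where $g\in F/F''$ is independent of $t$ and $q$ is a polynomial of degree at most $d$ with coefficients in $F'/F''$. Products and inverses preserve this form and the degree bound, and hence so do commutators. A bracket is the $t$-th power of a commutator, so it raises the bound by one. This proves the claim.

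If $w$ passes the stated tests, then $\mu_t(w)=1$ for $t=0,1,\dots,d$. Since $F'/F''$ is torsion-free, $\mu_t(w)=1$ for all $t$, and Theorem A applies. The word problems in $F$, $F/F''$ and $\mathfrak f$ are solvable by free reduction, the Magnus embedding, and expansion in the free associative ring, respectively.

(2) The groups $F$ and $F/F''$ are residually finite $p$-groups [G], and group homomorphisms preserve $[x,y]^t$. A nonzero element of $\mathfrak f$ survives in a quotient obtained by keeping finitely many generators, truncating the degree and reducing modulo a power of $p$. Now apply Theorem A.

(3) The sixth identity holds for group commutators and in Lie rings. It fails in $F^{(0)}$ when $|X|\ge2$.

Let $\bar{\mathcal L}$ be the quotient of $\mathcal L(F)$ by this identity. In $\bar{\mathcal L}$ the elements $\{x,y\}^{-1}[x,y]$ are central, so the image of $D$ is central. For $n\ge2$, $c\in\gamma_n$ and $x\in F$, we therefore have in $\bar{\mathcal L}$
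$$\iota_n[c,x]=[\iota_nc,x]=[\iota_{n-1}c,x]=\iota_{n-1}[c,x].$$
Thus $\iota_n$ and $\iota_{n-1}$ agree on $\gamma_{n+1}$ in $\bar{\mathcal L}$, and $\delta_n(\gamma_{n+1})$ has trivial image there.

By (3) and Proposition 5.1, every $w\in\mathcal L(F)$ has the form $g\prod_{n\ge2}\delta_n(a_n)$ with $g\in F$. If $\theta(w)=1$, then $g=1$. If also $\lambda(w)=0$, then $a_n\in\gamma_{n+1}$ for all $n$, by (5). So $w$ is trivial in $\bar{\mathcal L}$. ∎

## 6. Proof of Theorem B

Let $J\le\mathcal L(F)$ be generated by the subgroups $\iota_n(R_n)$, $n\ge1$. We first show that $\mathcal L(P)=\mathcal L(F)/J$.

For $n\ge2$, the subgroup $\iota_n(R_n)$ is normal by Lemma 4.1(a). For $r\in R$ and $b\in\gamma_j$, equivariance gives
$$[r,\iota_jb]=\iota_j[r,b]\in\iota_j(R_j).$$
The $\Gamma_j(F)$ generate $\mathcal L(F)$ as a group, so $J$ is normal. By (1),
$$\{\iota_i(R_i),\Gamma_j(F)\}\subseteq\iota_{i+j}(R_{i+j}).$$
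Hence $\{J,\mathcal L(F)\}\subseteq J$ by (M2) and (M3), and the bracket descends to $\mathcal L(F)/J$.

The group $\iota_{n+1}(R_{n+1})$ is generated by the elements $\{\iota_nr,x\}$ with $r\in R_n$ and $x\in F$. So any MLA morphism from $\mathcal L(F)$ that kills $R$ also kills $J$. Thus $\mathcal L(F)/J$ has the universal property of $\mathcal L(P)$.

Since $R_n\subseteq R_{n-1}$, the group $J$ is also generated by $R$, $\iota_2(R_2)$ and the $\delta_n(R_n)$ with $n\ge3$. In the coordinates given by (3) and Proposition 5.1, this says that
$$J=\Big(R_2\times\bigoplus_{n\ge3}R_nE_{n+1}/E_{n+1}\Big)\rtimes R .$$
Taking the quotient gives the stated decomposition of $\mathcal L(P)$. By (4), $\iota_n$ induces $j_n$, and (1) gives the formula for the bracket.

The subgroups $R_kE_{k+1}$ decrease with $k$, and $R_n\subseteq R_2$ for $n\ge2$. Therefore
$$\ker j_n=R_2\cap R_nE_{n+1}=R_n(R_2\cap E_{n+1}).$$
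Finally, $\theta_nj_n$ is the projection $\gamma_n\to\gamma_n(P)$, whose kernel is $R\cap\gamma_n$. ∎

## 7. Proof of Theorem C

By Theorem B, all $\theta_n$ are isomorphisms if and only if
$$R\cap\gamma_2=R_2\qquad\text{and}\qquad R\cap\gamma_n\subseteq R_nE_{n+1}\ \text{ for all }n\ge2.\tag{6}$$
By Hopf's formula, the first condition says that $H_2(P)=0$.

### Sufficiency when $P_{ab}$ is torsion-free

Assume that $H_2(P)=0$ and that $P_{ab}$ is torsion-free. We show that $R\cap\gamma_n=R_n$ for all $n$. (For related results on Baer invariants, see [E2].) By induction, it suffices to prove that $R_n\cap\gamma_{n+1}\subseteq R_{n+1}$.

The hypotheses identify $R/R_2$ with a subgroup $U\le F_{ab}$ such that $F_{ab}/U$ is torsion-free. The left-normed commutator induces a multilinear map
$$U\times F_{ab}^{\,n-1}\to R_n/R_{n+1},$$
whose values generate the target.

Let $u\in R_n\cap\gamma_{n+1}$, and express its class modulo $R_{n+1}$ using finitely many such values. All their arguments lie in the span $H\le F_{ab}$ of a finite subset of $X$. The quotient $H/(H\cap U)$ is finitely generated and torsion-free, so a basis of $H\cap U$ extends to a basis of $H$.

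Let $\Phi$ be the free group on this basis of $H$, and let $S\trianglelefteq\Phi$ be the normal closure of the basis of $H\cap U$. Define $f:\Phi\to F$ by lifting the basis elements to $F$, choosing lifts in $R$ for those in $U$. Put $S_1=S$ and $S_{k+1}=[S_k,\Phi]$. Then $f(S_k)\subseteq R_k$. By multilinearity, $u\equiv f(v)\pmod{R_{n+1}}$ for some $v\in S_n$.

The map $f$ is split injective on abelianizations, so it induces an injection of the associated free Lie rings. Since $f(v)\in\gamma_{n+1}$, it follows that $v\in\gamma_{n+1}(\Phi)$.

We have $\Phi=S\rtimes\Phi_0$, where $\Phi_0$ is generated by the remaining basis elements. Induction on $k$, using $[S,\gamma_k(\Phi)]\subseteq S_{k+1}$, gives $\gamma_k(\Phi)=S_k\,\gamma_k(\Phi_0)$. Hence $S\cap\gamma_k(\Phi)=S_k$. So $v\in S_{n+1}$, and $u\in R_{n+1}$.

### Sufficiency when $P_{ab}$ is cyclic

Assume that $P$ is finitely generated, that $H_2(P)=0$, and that the image of $x\in F$ generates $P_{ab}$. Then $\gamma_n(P)=P'$ for all $n\ge2$. So $x-1$ is a surjective endomorphism of the noetherian $\mathbb ZP_{ab}$-module $P'/P''$, and it is therefore injective.

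We prove the inclusion in (6) by induction on $n$. The case $n=2$ holds by hypothesis. Assume the inclusion for $n$, and put $W=R_{n+1}E_{n+2}$. The subgroup $R\gamma_2$ acts trivially on $\gamma_n/W$. Thus $\gamma_n/W$ is abelian, $F$ acts on it through powers of $x$, and
$$\gamma_{n+1}/W=(x-1)(\gamma_n/W).$$

Given $u\in R\cap\gamma_{n+1}$, write $u\equiv[x,a]\pmod W$ with $a\in\gamma_n$. Both $u$ and $W$ map to zero in $P'/P''$. By injectivity of $x-1$, so does $a$. Since $P''=[\gamma_n(P),\gamma_n(P)]$, the induction hypothesis gives
$$a\in(R\cap\gamma_n)[\gamma_n,\gamma_n]\subseteq R_nE_{n+1}.$$
Hence $[x,a]\in W$, and $u\in W$.

### Necessity

Let $F$ be finitely generated and assume (6). Then $H_2(P)=0$. Also $R\cap\gamma_n\subseteq R_n(R\cap\gamma_{n+1})$ for all $n\geq2$, so by iteration
$$R\cap\gamma_n\subseteq R_n\gamma_k\qquad\text{for all }n\ge2\text{ and all }k.\tag{7}$$
Suppose that $P_{ab}$ is neither torsion-free nor cyclic. Then there is a prime $p$ such that $P_{ab}$ has $p$-torsion and $d=\dim_{\mathbb F_p}P_{ab}/pP_{ab}\ge2$. We derive a contradiction from the leading term of a relator.

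Choose $x_1,\dots,x_d\in F$ that map to a basis of $P_{ab}/pP_{ab}$. Choose $r_1,\dots,r_s\in R$ that complete them to a basis of $F_{ab}/pF_{ab}$. Together these elements form a basis of the pro-$p$ completion of $F$. Let $\mathfrak m$ be the augmentation ideal of the noncommutative power series ring $\mathbb F_p\langle\!\langle\xi_1,\dots,\xi_d\rangle\!\rangle$. There is a homomorphism
$$\pi:F\to1+\mathfrak m,\qquad \pi(x_i)=1+\xi_i,\qquad\pi(r_j)=1 .$$
The $r_j$ span the image of $R$ in $F_{ab}/pF_{ab}$, so $\pi(R)\subseteq1+\mathfrak m^2$.

Moreover, $\pi(R)\ne1$. Indeed, the elements $1+\xi_i$ freely generate a free pro-$p$ group [Ko, Chapter 7]. If $\pi(R)$ were trivial, $P_{ab}$ would map to $\mathbb Z_p^d$ with the $x_i$ going to a basis. But $P_{ab}$ has rank less than $d$, because it has $p$-torsion.

Let $e\ge2$ be maximal with $\pi(R)\subseteq1+\mathfrak m^e$. Then $\pi(R_n)\subseteq1+\mathfrak m^{e+n-1}$ and $\pi(\gamma_k)\subseteq1+\mathfrak m^k$. So (7) gives
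$$\pi(R\cap\gamma_n)\subseteq1+\mathfrak m^{e+n-1}.\tag{8}$$

Choose $r\in R$ with $\pi(r)\equiv1+\rho\pmod{\mathfrak m^{e+1}}$, where $\rho\ne0$ is homogeneous of degree $e$. The $x_i$ and $r_j$ generate a subgroup of $F_{ab}$ of finite index prime to $p$. Raise $r$ to this index and multiply by suitable powers of the $r_j$. This changes $\rho$ only by a nonzero scalar, and allows us to assume that
$$r\equiv x^q\pmod{\gamma_2},\qquad x=x_1^{c_1}\cdots x_d^{c_d},\qquad \gcd(c_1,\dots,c_d)=1,$$
for some integer $q$, possibly zero.

The linear term $\xi$ of $\pi(x)$ is nonzero. Since $d\ge2$, we can choose $y\in F$ such that the linear term $\eta$ of $\pi(y)$ is independent of $\xi$. After a linear change of variables, $\xi$ and $\eta$ are two of the free variables.

We have $[r,x]\in R\cap\gamma_3$. By (8), the degree $e+1$ term $\rho\xi-\xi\rho$ of $\pi[r,x]$ vanishes. The centralizer of $\xi$ in the free associative algebra is $\mathbb F_p[\xi]$, so $\rho=c\,\xi^e$ with $c\ne0$.

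Next, $[r,y]\equiv[x,y]^q\pmod{\gamma_3}$, so
$$[[r,y],[x,y]]\in R\cap\gamma_5.$$
By (8), the degree $e+3$ term of its image under $\pi$ vanishes. In ring commutators, this term is $c\,[[\xi^e,\eta],[\xi,\eta]]$. Since $e\ge2$, the monomial $\xi^e\eta\xi\eta$ occurs in it with coefficient $c\neq0$. This contradiction completes the proof of Theorem C. ∎

**Remark 7.1.** The factor $R_2\cap E_{n+1}$ in Theorem B cannot be dropped. Let $p$ be an odd prime and $P=\langle x,y\mid x^p\rangle$. Put
$$c=[x,y],\qquad u=[[x^p,y],c]\in R_2\cap E_5,\qquad v=[[x^p,c],c]\in R_5\cap F''.$$
Under the map $x\mapsto1+\xi$, $y\mapsto1+\eta$ over $\mathbb F_p$, the image of $u$ has a nonzero term of degree $p+3$, whereas $R_5$ maps into $1+\mathfrak m^{p+4}$. So $u\notin R_5$.

Modulo $\gamma_6$, however,
$$u\equiv[[x,c],c]^{p(p-1)/2}\equiv v^{(p-1)/2}.$$
Hence $u\in R_5(R_2\cap E_6)$. Thus $u$ is nontrivial in the Baer invariant $(R\cap\gamma_5)/R_5$ but trivial in $\Gamma_5(P)$.
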